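\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The volume estimate for filling pairs]{A short proof of the volume estimate for filling pairs of multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

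\begin{abstract}
Let $(\alpha,\beta)$ be a filling pair of multicurves in minimal position on a surface $S$ of negative Euler characteristic. Cremaschi, Rodr\'iguez-Migueles and Yarmola proved that the complement of their tangent lines in $PT(S)$ has volume coarsely comparable to the Weil-Petersson distance between the strata where $\alpha$ and $\beta$ are pinched. We give a short proof, with an explicit upper bound. We show that replacing $PT(S)$ by $S\times\mathbb S^1$ changes the volume by a factor of at most $4$, and for the product the estimate follows quickly from theorems of Brock and Brock-Bromberg. The factor $4$ comes from an elementary argument in the dual tree of a pseudo-Anosov foliation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=\Sigma_{g,k}$ is an oriented surface of genus $g$ with $k\geq0$ punctures and $\chi(S)<0$, and $N=PT(S)$ is its bundle of tangent lines. The lines tangent to a finite collection $\Gamma$ of essential closed curves in minimal position form a link $\hat\Gamma\subset N$, the \emph{canonical lift}. Suppose that $\Gamma$ \emph{fills}, meaning that its complementary regions are disks and once-punctured disks. Then $N_{\hat\Gamma}=N\setminus\hat\Gamma$ is hyperbolic of finite volume, by Foulon and Hasselblatt \cite{FH}, and one would like to read its volume from $\Gamma$.

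The volume is at most linear in the hyperbolic length of $\Gamma$ \cite{BPS} and in its self-intersection number \cite{CR}. It is bounded below by a count of the homotopy classes of arcs into which a pants decomposition cuts $\Gamma$ \cite{Ro}. This count stays bounded when $\Gamma$ is a pair of \emph{multicurves}, that is, of disjoint unions of non-parallel essential simple closed curves. For such pairs, the coarse value of the volume was found by Cremaschi, Rodr\'iguez-Migueles and Yarmola \cite{CRY}. Our purpose is to give a simpler proof of their theorem.

\medskip
{\bf The estimate for filling pairs.} Write $d_{WP}$ for the Weil-Petersson distance on the completion of the Teichm\"uller space $\T(S)$, normalized as in \cite{BB}. For a multicurve $\gamma$, let $\T_\gamma$ be the stratum of the completion where $\gamma$ is pinched. Let $\mathcal P(S)$ be the pants graph. The symbol $\asymp$ means equality up to multiplicative and additive constants that depend only on $S$. The following is \cite[Theorem A]{CRY}, with the constant in the upper bound made explicit.

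\begin{customthm}{A}
There is a constant $K\geq1$, depending only on $S$, such that every filling pair of multicurves $\Gamma=(\alpha,\beta)$ in minimal position on $S$ satisfies
\[
\frac1K\,d_{WP}(\T_\alpha,\T_\beta)\leq\vol(N_{\hat\Gamma})\leq 12\sqrt{2\pi|\chi(S)|}\;d_{WP}(\T_\alpha,\T_\beta).
\]
Moreover, $\vol(N_{\hat\Gamma})\asymp\inf d_{\mathcal P(S)}(P_\alpha,P_\beta)$, where the infimum is over pants decompositions $P_\alpha\supseteq\alpha$ and $P_\beta\supseteq\beta$.
\end{customthm}

The proof in \cite{CRY} is the only earlier one that we know. Its upper bound uses least area surfaces, the Masur-Minsky distance formula, and a comparison of the pants graphs of surfaces with different numbers of punctures. Its lower bound cuts $N_{\hat\Gamma}$, or a double cover, along a surface and applies the Agol-Storm-Thurston inequality \cite{AST}. It then reworks Brock's interpolation argument \cite{Br} for ruled surfaces with funnels. We need none of these steps. We still rely on Brock's theorem, but only on its statement.

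\subsection{Comparison with the product}

Both bounds will come from comparing $N_{\hat\Gamma}$ with
\[
W_\Gamma=\big(S\times\R/\pi\Z\big)\setminus\big(\alpha\times\{0\}\cup\beta\times\{\pi/2\}\big).
\]
This manifold is the double of a convex core, so its volume is easy to estimate.

\begin{customthm}{B}
For every $S$ and every filling pair of multicurves $\Gamma$ in minimal position,
\[
\tfrac14\vol(W_\Gamma)\leq\vol(N_{\hat\Gamma})\leq4\vol(W_\Gamma).
\]
\end{customthm}

As in \cite[Section 3]{CRY}, we puncture the complementary disks of $\alpha\cup\beta$ that are not rectangles, and use a flat structure to trivialize the bundle over what remains. This exhibits $N_{\hat\Gamma}$ and $W_\Gamma$ as Dehn fillings of one manifold. The problem is to show that neither filling loses much volume. We have no lower bound on the lengths of the slopes that would let us apply the estimate of Futer, Kalfagianni and Purcell \cite{FKP}. Instead we prove the following, where $\|\cdot\|$ is simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron. The \emph{degeneracy slope} of a cusp is the curve swept out by a prong; see Section \ref{pa}.

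\begin{customthm}{C}
Let $\phi$ be a pseudo-Anosov map of a punctured surface that has singularities only at the punctures and fixes every puncture and every prong. Let $E$ be obtained by Dehn filling some cusps of its mapping torus $M$. Suppose that each filled cusp has at least three prongs and that its filling slope meets the degeneracy slope once. Then
\[
\vol(M)\leq4v_3\|E\|.
\]
\end{customthm}

To prove this, we divide the dual tree of an invariant foliation by the kernel of $\pi_1(M)\to\pi_1(E)$. The quotient is again a tree, and its segments have preferred lifts. So the volume cocycle of $M$ descends to quadruples that lie on a segment. An arbitrary quadruple can be traded for four of these.

That last step is the projection onto \emph{aligned chains} of Bucher and Monod \cite{BM}. The idea of bounding simplicial volume from below by normalizing cycles with respect to a surface or lamination goes back to Agol \cite{Ag99}; see also \cite{Ca,Ku}. Our study of the quotient is a simple case of the ping-pong arguments used for rotating families \cite{DGO}. A qualitative relative of Theorem C is Li's theorem \cite{Li} that only finitely many links in a closed atoroidal $3$-manifold arise as the singular orbits of a pseudo-Anosov flow.

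\medskip
\noindent{\bf Outline.} Section \ref{prelim} states the results that we quote. Section \ref{straight} describes the quotient tree, and Section \ref{bounds} proves Theorem C. Theorems B and A are deduced in Section \ref{main}.

\section{Preliminaries}\label{prelim}

All manifolds are oriented, and homeomorphisms of surfaces preserve orientation.

\subsection{3-manifolds}

We identify a compact $3$-manifold $M$ bounded by tori with its interior, and \emph{hyperbolic} means complete and of finite volume. The simplicial volume $\|M\|$ is the infimum of the $\ell^1$-norms of the real singular cycles representing $[M,\partial M]$.

\begin{thm}[Gromov, Thurston]\label{dehn}
Let $M$ be a hyperbolic $3$-manifold.
\begin{enumerate}
\item We have $\vol(M)=v_3\|M\|$, and $\|E\|\leq\|M\|$ for every Dehn filling $E$ of $M$.
\item Let $M_n$ be manifold or orbifold fillings of a fixed set of cusps, with coefficients tending to infinity on each. For large $n$, $M_n$ is hyperbolic and the cores are geodesics. Their lengths tend to $0$, and $\vol(M_n)\to\vol(M)$. If an isometric involution of $M$ preserves the filling data, the metric on $M_n$ can be taken invariant under its extension.
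\end{enumerate}
\end{thm}

See \cite[Sections 5.8 and 6.5]{Th}, together with \cite{Fr,BBF} for (1) and \cite{DM} for orbifolds.

For $x_0,\dots,x_3\in\partial\mathbb H^3$, let $\Vol(x_0,\dots,x_3)$ be the signed volume of the ideal tetrahedron they span. This is an alternating cocycle, bounded by $v_3$ and invariant under orientation-preserving isometries. Suppose that $M$ has a topological ideal triangulation. The vertices of a lifted tetrahedron $\tilde\Delta$ are parabolic fixed points, and straightening the tetrahedra gives a map of degree one. Hence, with one positively oriented lift of each tetrahedron $\Delta$,
\begin{equation}\label{sum}
\vol(M)=\sum_\Delta\Vol(\tilde\Delta);
\end{equation}
see \cite{Fr,NY}. The terms need not be positive.

\subsection{Surfaces}

For $X,Y\in\T(S)$, let $Q(X,Y)$ be the quasi-Fuchsian manifold with conformal boundary $X\sqcup Y$, and let $CC(X,Y)$ be its convex core.

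\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Br}}]\label{brock}
We have $\vol(CC(X,Y))\asymp d_{WP}(X,Y)$. The map taking a pants decomposition $P$ to the point $\T_P$ is a quasi-isometry from $\mathcal P(S)$ to the Weil-Petersson completion of $\T(S)$.
\end{thm}

Punctured surfaces are treated at the end of \cite{Br}. The next result also allows punctures.

\begin{thm}[{\cite[Theorem 1.3]{BB}}]\label{bb}
If $\phi$ is a pseudo-Anosov map of $S$ with mapping torus $M$, then for every $Y\in\T(S)$, and hence for every $Y$ in the completion,
\[
\vol(M)\leq\tfrac32\sqrt{2\pi|\chi(S)|}\;d_{WP}(Y,\phi Y).
\]
\end{thm}

By a theorem of Sullivan \cite{EM}, the two boundary components of $CC(X,Y)$ are bi-Lipschitz to $X$ and $Y$ as marked surfaces, with a universal constant. By Wolpert \cite[Corollary 4.10]{Wo}, there is a universal constant $c$ such that, for every multicurve $\gamma$,
\begin{equation}\label{wolpert}
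d_{WP}(X,\T_\gamma)\leq c\sqrt{\ell_X(\gamma)}.
\end{equation}

\subsection{Pseudo-Anosov maps and dual trees}\label{pa}

Let $\phi:\Sigma\to\Sigma$ and $M$ be as in Theorem C. Give $\Sigma$ the flat metric in which the invariant foliations are horizontal and vertical. The metric completion of the universal cover $\tilde\Sigma$ is $\tilde\Sigma\cup V$, where $V$ lies over the punctures. The group $G=\pi_1(M)$ acts on it as the group of all lifts of powers of $\phi$. As a $G$-set, $V$ is also the set of boundary planes of $\tilde M$, and the set of parabolic fixed points of $G$ in $\partial\mathbb H^3$.

The vertical rays from a point $v\in V$ are its \emph{prongs}. They cut $\tilde\Sigma$ into \emph{sectors}, which are ordered like $\Z$. If the puncture below $v$ has $p$ prongs, then the stabilizer $G_v\cong\Z^2$ has a basis $\delta_v,f_v$. Here $\delta_v$ is the loop around the puncture, which shifts the sectors by $p$, and $f_v$ is the lift of $\phi$ that preserves every sector at $v$. The class of $f_v$ is the \emph{degeneracy slope}.

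Let $T$ be the space of vertical leaves of $\tilde\Sigma\cup V$, where $v$ and its prongs count as one leaf. The transverse measure makes $T$ an $\R$-tree, the \emph{dual tree}, on which $G$ acts by similarities; see \cite[Chapter 11]{Ka}. There are no vertical saddle connections, so $V$ embeds in $T$, as its set of branch points. The components of $T\setminus\{v\}$ correspond to the sectors at $v$. A non-vertical Euclidean segment with interior in $\tilde\Sigma$ projects homeomorphically to a segment of $T$.

We write $[x,y]$ for segments in a tree. The \emph{median} $m(x,y,z)$ is the unique point common to $[x,y]$, $[y,z]$ and $[x,z]$. Finally, we use Gu\'eritaud's description of Agol's triangulation \cite{Ag11}.

\begin{thm}[{\cite[Theorem 1.1]{Gu}}]\label{veering}
The manifold $M$ has an ideal triangulation in which the four vertices of each lifted tetrahedron lie one on each side of a rectangle in $\tilde\Sigma\cup V$. The rectangle has horizontal and vertical sides, and its interior lies in $\tilde\Sigma$.
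\end{thm}

\section{Straight segments in the dual tree}\label{straight}

Let $E$ be as in Theorem C, and let $V_0\subseteq V$ be the set of points over the filled cusps. For $v\in V_0$, the filling slope is represented by an element $\mu_v=\delta_vf_v^j$ with $j\in\Z$. It shifts the sectors at $v$ by $p\geq3$. Put $R_v=\langle\mu_v\rangle$. The groups $R_v$ generate a normal subgroup $H$ of $G$, and $\pi_1(E)=G/H$. In this section we show that $T/H$ is a tree whose segments lift to $T$ in a preferred way.

For one point $v$ in each $G$-orbit in $V_0$, number the sectors at $v$ consecutively, and define $h_v:T\setminus\{v\}\to\Z$ to be $\lfloor 3i/p\rfloor$ on the $i$-th sector. Then:
\begin{itemize}
\item the values of $h_v$ on adjacent sectors differ by at most $1$, because $p\geq3$;
\item $h_v\circ\mu_v=h_v+3$ and $h_v\circ f_v=h_v$.
\end{itemize}
Transport $h_v$ to the rest of the orbit by elements of $G$. By the second property, the result is well defined up to additive constants. So the following notions are $G$-invariant.

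\begin{defin}
The \emph{angle} at $v\in V_0$ between $x,y\in T\setminus\{v\}$ is $\angle_v(x,y)=|h_v(x)-h_v(y)|$. It vanishes unless $v\in[x,y]$. The \emph{excess} of a segment $[x,y]$ is
\[
e(x,y)=\sum_{v\in V_0\setminus\{x,y\}}\max\{\angle_v(x,y)-1,\,0\},
\]
and the segment is \emph{straight} if $e(x,y)=0$.
\end{defin}

\begin{lem}\label{excess}
A Euclidean segment with interior in $\tilde\Sigma$ projects to a straight segment. The excess is always finite, and if $y\notin[x,z]$ then
\[
e(x,z)\leq e(x,y)+e(y,z)+1.
\]
\end{lem}

\begin{proof}
When a Euclidean segment crosses a prong, it passes from one sector to an adjacent one. This proves the first statement.

Let $m=m(x,y,z)$. For $v$ strictly between $x$ and $m$ we have $\angle_v(x,z)=\angle_v(x,y)$, and for $v$ strictly between $m$ and $z$ we have $\angle_v(x,z)=\angle_v(y,z)$. So every non-zero term of $e(x,z)$, except possibly the one at $m$, is a term of $e(x,y)$ or of $e(y,z)$. Any two points of $\tilde\Sigma\cup V$ are joined by a finite chain of Euclidean segments, so finiteness follows by induction. If $y\notin[x,z]$, then $m\neq y$. In that case the term at $m$, if there is one, is controlled by $\angle_m(x,z)\leq\angle_m(x,y)+\angle_m(y,z)$, which gives the inequality.
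\end{proof}

Fix $o\in T$. If $o\in V_0$, extend $h_o$ by $h_o(o)=0$, so that $\angle_o(o,x)$ makes sense. Define
\[
D_o=\{x\in T:\ \angle_v(o,x)\leq1\text{ for all }v\in V_0\setminus\{x\}\}.
\]
If $x\in D_o$, then $[o,x]$ is straight and lies in $D_o$, so $D_o$ is a subtree. Conversely, every straight segment $[o,x]$ lies in $D_o$, after we apply a suitable element of $R_o$ in the case $o\in V_0$.

\begin{lem}\label{domain}
The subtree $D=D_o$ meets every $H$-orbit in exactly one point.
\end{lem}

\begin{proof}
Let $H'$ be the subgroup generated by the groups $R_v$ with $v\in V_0\cap D$.

\smallskip
{\bf Claim.} Every $H'$-orbit meets $D$.

\smallskip
\emph{Proof of Claim:} Choose $x$ in the orbit with $e(o,x)$ minimal. If $o\in V_0$, use $R_o$ to arrange that $\angle_o(o,x)\leq1$; this does not change the excess. Suppose that $x\notin D$, and let $v$ be the first point of $[o,x]$ with $\angle_v(o,x)\geq2$. Then $v\in D$ and
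\[
e(o,x)=e(v,x)+\angle_v(o,x)-1.
\]
Choose $r\in R_v$ with $\angle_v(o,rx)\leq1$, and note that $e(v,rx)=e(v,x)$. If $v\in[o,rx]$, then $e(o,rx)=e(v,x)<e(o,x)$. Otherwise $h_v(rx)=h_v(o)$, so $\angle_v(o,x)$ is a positive multiple of $3$. Lemma \ref{excess} then gives $e(o,rx)\leq e(v,x)+1<e(o,x)$. Both cases contradict minimality. \hfill$\square$

\smallskip
By the Claim, every $R_v$ is conjugate into $H'$ by an element of $H'$. Hence $H'=H$, and it remains to prove uniqueness.

For $v\in V_0\cap D$, let $U_v=\{x\neq v:\angle_v(o,x)\geq2\}$. These sets are disjoint from $D$. They are also pairwise disjoint, since for $x\in U_v$ the point $v$ is the first one on $[o,x]$ with angle at least $2$. A non-trivial element of $R_v$ changes $h_v$ by at least $3$, so it maps $T\setminus(U_v\cup\{v\})$ into $U_v$.

Now suppose that $x,y\in D$ and $y=r_1\cdots r_nx$, where $r_i\in R_{v_i}$, $v_i\in V_0\cap D$, and $n$ is minimal. If $n\geq1$, minimality gives $r_i\neq1$, $v_i\neq v_{i+1}$ and $v_n\neq x$. By downward induction, $r_i\cdots r_nx\in U_{v_i}$ for all $i$. Thus $y\in U_{v_1}$, which is impossible. So $n=0$ and $x=y$.
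\end{proof}

From now on fix one such subtree $D$, and let $\rho:T\to D$ send each point to the representative of its $H$-orbit. Since $H$ is normal, $G/H$ acts on the set $D$ by $g\cdot\rho(x)=\rho(gx)$.

\begin{prop}\label{lift}
The map $\rho$ sends each straight segment homeomorphically onto a segment of $D$. Every segment of $D$ arises in this way, from a straight segment that is unique up to the action of $H$. Consequently, the action of $G/H$ on $D$ preserves segments and medians.
\end{prop}

\begin{proof}
Let $x,y\in D$ and $m=m(o,x,y)$. The segments $[x,m]$ and $[m,y]$ are straight. So either $[x,y]$ is straight, or $m\in V_0$ and $\angle_m(x,y)=2$, since $\angle_m(x,y)\leq\angle_m(o,x)+\angle_m(o,y)$. In the second case, choose $r\in R_m$ with $\angle_m(x,ry)=1$. Then $[x,ry]=[x,m]\cup r[m,y]$ is straight. In both cases we have a straight segment that $\rho$ maps homeomorphically onto $[x,y]$.

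Next, let $[a,b]$ and $[a',b']$ be straight, with $\rho(a)=\rho(a')$ and $\rho(b)=\rho(b')$. Translating each by an element of $H$, we may assume that $a=a'$ and that both lie in $D_a$. Lemma \ref{domain}, applied to $D_a$, gives $b=b'$. This proves uniqueness. It also shows that every straight segment is an $H$-translate of one constructed in the first paragraph, which proves the first statement. The last statement follows because $G$ permutes the straight segments.
\end{proof}

\section{Volume bounds for Dehn fillings}\label{bounds}

Let $\bar V=\rho(V)=V\cap D$. This set contains the branch points of $D$, so it is closed under medians. Let $C_*(\bar V)$ be the complex of real oriented chains on $\bar V$. It is spanned by tuples $(x_0,\dots,x_n)$, which change sign under transpositions and so vanish if an entry is repeated. A tuple is \emph{aligned} if its entries lie on one segment of $D$. The aligned tuples span a subcomplex $\mathcal A_*$.

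The next lemma is due to Bucher and Monod \cite[Section 2]{BM}, who treat simplicial trees in all degrees. We include a proof of the case that we need.

\begin{lem}\label{aligned}
Let $u:\mathcal A_3\to\R$ be a $G/H$-invariant cocycle with $|u|\leq v_3$ on aligned tuples. Then $u$ extends to a $G/H$-invariant cocycle $\omega:C_3(\bar V)\to\R$ with $|\omega|\leq4v_3$ on all tuples.
\end{lem}

\begin{proof}
We define a chain map $\Psi:C_n(\bar V)\to\mathcal A_n$ for $n\leq3$. Write $x*q$ for the cone from $x$ on a chain $q$. In degrees $0$ and $1$, let $\Psi$ be the identity. In degree $2$, put
\[
\Psi(a,b,c)=m(a,b,c)*\partial(a,b,c).
\]
This chain is aligned and has the same boundary as $(a,b,c)$.

Any four points of a tree can be named $a,b,c,d$ so that
\[
s:=m(a,b,c)=m(a,b,d)\qquad\text{and}\qquad t:=m(a,c,d)=m(b,c,d).
\]
Consider the $1$-cycle $q=(b,c)+(c,a)+(a,d)+(d,b)$, and put
\[
\Psi(a,b,c,d)=s*t*q=(s,t,b,c)+(s,t,c,a)+(s,t,a,d)+(s,t,d,b).
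\]
The four tuples are aligned, since $s$ and $t$ lie on every segment from $\{a,b\}$ to $\{c,d\}$. If $s=t$, the sum is zero. If $s\neq t$, the naming is unique up to exchanging $a$ with $b$, exchanging $c$ with $d$, and exchanging the two pairs. The sum changes by the sign of the permutation in each case, so $\Psi$ is well defined. We have
\[
q=\partial\big((b,c,d)-(a,c,d)\big)=\partial\big((a,b,c)-(a,b,d)\big),
\]
and therefore $\Psi\partial(a,b,c,d)=t*q-s*q=\partial\Psi(a,b,c,d)$. If $a,b,c,d$ lie in this order on a segment, then $s=b$ and $t=c$, so $\Psi(a,b,c,d)=(b,c,a,d)=(a,b,c,d)$. Since $\Psi$ is defined by medians, it is equivariant.

Thus $\omega=u\circ\Psi$ is an invariant extension of $u$ bounded by $4v_3$. For a $5$-tuple $\tau$, the chain $\Psi\partial\tau$ is an aligned cycle. So $\omega$ is a cocycle provided that every aligned $3$-cycle bounds in $\mathcal A_*$.

Such a cycle is supported on the vertex set $F\subset\bar V$ of a finite simplicial subtree of $D$. We claim that the simplicial complex of aligned subsets of $F$ is contractible. Let $x$ be a leaf of the subtree and $y$ its neighbor. An aligned set containing $x$ stays aligned when $y$ is added. So the link of $x$ is a cone, and deleting $x$ does not change the homotopy type. The claim follows by induction on $|F|$.
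\end{proof}

\begin{proof}[Proof of Theorem C]
We regard $M$ as compact, so that $E=M\cup L$ with $L$ a union of solid tori.

\smallskip
{\it Step 1: Push the volume cocycle down.} For points $x_0,\dots,x_3\in V\subset\partial\mathbb H^3$ that lie on a straight segment of $T$, set
\[
u(\rho x_0,\dots,\rho x_3)=\Vol(x_0,\dots,x_3).
\]
Apply Proposition \ref{lift} to the segment spanned by an aligned tuple of any length. It shows that the tuple lifts to a straight segment, uniquely up to $H$. Hence $u$ is well defined on $\mathcal A_3$, and it is an invariant cocycle bounded by $v_3$, because $\Vol$ is. Let $\omega$ be the extension given by Lemma \ref{aligned}.

Let $\tilde\Delta$ be a lifted tetrahedron from Theorem \ref{veering}, regarded as a tuple in $V$. A horizontal segment across the middle of its rectangle meets the vertical leaves of all four vertices. By Lemma \ref{excess}, these vertices lie on a straight segment. So \eqref{sum} gives
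\begin{equation}\label{value}
\sum_\Delta\omega(\rho\tilde\Delta)=\sum_\Delta\Vol(\tilde\Delta)=\vol(M).
\end{equation}

\smallskip
{\it Step 2: Build a singular cocycle on $E$.} Truncating the ideal tetrahedra gives a cell structure on $M$. Since $G$ acts freely on $\tilde M$, we can choose an equivariant function $\lambda:\tilde M\to V$, not continuous, with two properties. On the boundary plane corresponding to $v$, it is constant equal to $v$. On each truncated edge, face or tetrahedron, its values are ideal vertices of that simplex.

The function $\rho\circ\lambda$ descends to $\tilde M/H$, which is the preimage of $M$ in the universal cover $\tilde E$. Each component of the preimage of $L$ has connected boundary, on which this function is constant. Extending by that constant gives a $\pi_1(E)$-equivariant function $\bar\lambda:\tilde E\to\bar V$. For a singular $3$-simplex $\sigma$ in $E$, choose a lift with vertices $z_0,\dots,z_3$, and set
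\[
\Omega(\sigma)=\omega(\bar\lambda z_0,\dots,\bar\lambda z_3).
\]
Then $\Omega$ is a singular cocycle bounded by $4v_3$. It vanishes on simplices in $\partial E\cup L$, since their four labels agree. By excision,
\begin{equation}\label{pairing}
\langle\Omega,[M,\partial M]\rangle=\langle\Omega,[E,\partial E]\rangle\leq4v_3\|E\|.
\end{equation}

\smallskip
{\it Step 3: Evaluate.} Represent $[M,\partial M]$ by the barycentric subdivision of the truncated tetrahedra. Applying $\lambda$ to vertices defines a chain map from singular chains on $\tilde M$ to oriented chains on $V$. It kills simplices of positive dimension in $\partial\tilde M$. It sends the subdivision of a truncated $n$-simplex to the tuple $(v_0,\dots,v_n)$ of its ideal vertices. Indeed, the image is an $n$-chain on these $n+1$ points, and by induction its boundary is $\partial(v_0,\dots,v_n)$. Hence
\[
\langle\Omega,[M,\partial M]\rangle=\sum_\Delta\omega(\rho\tilde\Delta),
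\]
and the theorem follows from \eqref{value} and \eqref{pairing}.
\end{proof}

\section{Bounds for filling pairs and proof of Theorem A}\label{main}

Fix a filling pair of multicurves $\Gamma=(\alpha,\beta)$ in minimal position on $S$. We use Thurston's square-tiled structure \cite{Th88}, whose squares are dual to the graph $\alpha\cup\beta$. There is one unit square for each crossing, with $\alpha$ as its horizontal midline and $\beta$ as its vertical midline. The squares are glued by maps $z\mapsto\pm z+c$. They form horizontal cylinders with cores the components of $\alpha$, and vertical cylinders with cores the components of $\beta$.

A complementary region with $2p$ sides contains one vertex, of cone angle $p\pi$, which is the puncture if the region has one. By minimal position there are no unpunctured bigons, so $p\geq2$ at all other vertices. Let $Z\subset S$ be the set of those with $p\geq3$, and put $S^\circ=S\setminus Z$. This surface has at least one puncture, since $\chi(S)<0$. The flat structure is non-singular on $S^\circ$, and we take its charts to be smooth there. Let
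\[
W^\circ_\Gamma=\big(S^\circ\times\R/\pi\Z\big)\setminus\big(\alpha\times\{0\}\cup\beta\times\{\pi/2\}\big).
\]

Since $\Gamma$ fills, $S\times[0,\pi/2]$ is an acylindrical pared manifold, with parabolic locus given by $\alpha\times\{0\}$, $\beta\times\{\pi/2\}$ and the punctures. By Thurston's hyperbolization theorem \cite{Ka}, it has a finite-volume hyperbolic structure with totally geodesic boundary. So its double $W_\Gamma$ is hyperbolic, and the reflection $\theta\mapsto-\theta$ of the circle factor is an isometry. The same argument applies to $W^\circ_\Gamma$.

\begin{lem}\label{common}
Both $W_\Gamma$ and $N_{\hat\Gamma}$ are obtained from $W_\Gamma^\circ$ by filling the cusps over $Z$ along slopes that meet the circle fiber once.
\end{lem}

\begin{proof}
The angle with the horizontal direction identifies $PT(S^\circ)$ with $S^\circ\times\R/\pi\Z$. It takes $\hat\alpha$ to $\alpha\times\{0\}$ and $\hat\beta$ to $\beta\times\{\pi/2\}$. So removing the fibers over $Z$ from either manifold leaves $W^\circ_\Gamma$. In any circle bundle, the meridian of a fiber is a section over a small loop, and thus meets the fiber once.
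\end{proof}

To apply Theorem C, we approximate by mapping tori. Let $n>0$ be a common multiple of the circumferences of all the cylinders. There are affine maps $A_n$ and $B_n$ of $S$ with derivatives
\[
\pm\begin{pmatrix}1&n\\0&1\end{pmatrix}\qquad\text{and}\qquad\pm\begin{pmatrix}1&0\\n&1\end{pmatrix},
\]
where $A_n$ fixes the horizontal sides of the squares pointwise and $B_n$ fixes the vertical sides. On a horizontal cylinder of circumference $w$, the map $A_n$ is an $(n/w)$-fold Dehn twist, and similarly for $B_n$. The derivative of $\phi_n=A_nB_n$ has trace $\pm(n^2+2)$, so $\phi_n$ is pseudo-Anosov on both $S$ and $S^\circ$. Let $M_n$ and $M_n^\circ$ be the respective mapping tori. On $S^\circ$, all singularities are at punctures, and each point of $Z$ has at least three prongs.

\begin{lem}\label{tori}
The map $\phi_n$ fixes every puncture of $S^\circ$ and every prong. The manifolds $M_n$ and $M_n^\circ$ are obtained from $W_\Gamma$ and $W^\circ_\Gamma$ by filling the cusps of $\alpha$ and $\beta$, with coefficients tending to infinity with $n$. At each cusp of $M_n^\circ$, the circle fiber of $W_\Gamma^\circ$ is the degeneracy slope.
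\end{lem}

\begin{proof}
Let $v$ be a point over a puncture in the completed universal cover of $S^\circ$. Let $\tilde A$ be the lift of $A_n$ that fixes $v$ and the horizontal directions at $v$. Let $\tilde B$ be the lift of $B_n$ that fixes $v$ and the vertical directions. Both lifts map each quadrant of directions of positive slope at $v$ into itself. Each of these quadrants contains exactly one expanding direction of $\phi_n$. So $\tilde A\tilde B$ fixes all expanding directions at $v$, and hence the contracting ones between them. This proves the first statement, and shows that $\tilde A\tilde B=f_v$.

Isotope $A_n$, relative to the boundaries of the horizontal cylinders, to a multitwist $\tau_\alpha$ supported in a thin neighborhood of $\alpha$. Obtain $\tau_\beta$ from $B_n$ in the same way. Recall that $1/j$ surgery on a curve in a level surface, with the surface framing, amounts to cutting along the surface and regluing by a $j$-fold Dehn twist. So the fillings with slopes $\pm1/(n/w)$, with suitable signs, give the mapping tori of $\tau_\alpha\tau_\beta$. This proves the second statement.

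The surgeries change nothing near the punctures. A circle fiber there is the suspension of a fixed point of $\tau_\alpha\tau_\beta$, so it represents the lift of $\tau_\alpha\tau_\beta$ that is the identity near $v$. This is the product of the lifts of $\tau_\alpha$ and $\tau_\beta$ that are the identity near $v$. Our isotopies fix the horizontal, respectively vertical, sides at $v$, so they carry these lifts to $\tilde A$ and $\tilde B$. Thus the fiber represents $\tilde A\tilde B=f_v$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E$ be either $W_\Gamma$ or $N_{\hat\Gamma}$. Let $E_n$ be the result of performing on $W_\Gamma^\circ$ both the fillings of Lemma \ref{common} that give $E$ and the fillings of Lemma \ref{tori}. Then $E_n$ is a Dehn filling of $E$. By the two lemmas, it is also a filling of $M^\circ_n$ to which Theorem C applies. With Theorem \ref{dehn}(1), we get
\[
\vol(M_n^\circ)\leq4v_3\|E_n\|\leq4\vol(E).
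\]
By Theorem \ref{dehn}(2), the left side tends to $\vol(W^\circ_\Gamma)$. Since $E$ is a filling of $W_\Gamma^\circ$, it follows that
\[
\vol(E)\leq\vol(W_\Gamma^\circ)\leq4\vol(E).
\]
This holds for both choices of $E$, which proves the theorem.
\end{proof}

It remains to estimate the volume of $W_\Gamma$. The limit used for the upper bound appears in \cite{BB} for the punctured torus. The lower bound uses the correspondence between bent convex cores and their doubles, as in Bonahon and Otal \cite{BO}.

\begin{prop}\label{product}
There are constants $K_1\geq1$ and $K_0\geq0$, depending only on $S$, such that
\[
\frac1{K_1}d_{WP}(\T_\alpha,\T_\beta)-K_0\leq\vol(W_\Gamma)\leq3\sqrt{2\pi|\chi(S)|}\;d_{WP}(\T_\alpha,\T_\beta).
\]
\end{prop}

\begin{proof}
Let $X\in\T_\alpha$ and $Y\in\T_\beta$. Twists about pinched curves act trivially on a stratum, so $A_nX=X$ and $B_nY=Y$. Hence
\[
d_{WP}(Y,\phi_nY)\leq d_{WP}(Y,X)+d_{WP}(A_nX,A_nY)=2\,d_{WP}(X,Y).
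\]
By Lemma \ref{tori} and Theorem \ref{dehn}(2), $\vol(M_n)\to\vol(W_\Gamma)$. The upper bound now follows from Theorem \ref{bb} on taking the infimum over $X$ and $Y$.

For the lower bound, let $\mathcal O_n$ be the orbifold $S\times\R/\pi\Z$ with cone angle $2\pi/n$ along $\alpha\times\{0\}$ and $\beta\times\{\pi/2\}$. It is an orbifold filling of $W_\Gamma$. By Theorem \ref{dehn}(2), for large $n$ it has a hyperbolic metric invariant under $\theta\mapsto-\theta$. Moreover, $\vol(\mathcal O_n)\to\vol(W_\Gamma)$, and the length of the singular locus tends to $0$.

The boundary of the half $S\times[0,\pi/2]$ is fixed by the reflection. So it is totally geodesic, except for an interior dihedral angle $\pi/n$ along $\alpha\times\{0\}$ and $\beta\times\{\pi/2\}$. This half is therefore convex. It has finite volume, and its only cusps come from the punctures of $S$. Thus it is the convex core of a quasi-Fuchsian manifold $Q(X_n,Y_n)$, bent along $\alpha$ and $\beta$. By Sullivan's theorem, $\ell_{X_n}(\alpha)$ and $\ell_{Y_n}(\beta)$ tend to $0$, and then \eqref{wolpert} gives
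\[
d_{WP}(\T_\alpha,\T_\beta)\leq\liminf_{n\to\infty}d_{WP}(X_n,Y_n).
\]
Since $\vol(CC(X_n,Y_n))\to\frac12\vol(W_\Gamma)$, the lower bound follows from Theorem \ref{brock}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem B and Proposition \ref{product} give the upper bound. They also give
\[
d_{WP}(\T_\alpha,\T_\beta)\leq K_1\big(4\vol(N_{\hat\Gamma})+K_0\big).
\]
By the Margulis lemma, volumes of hyperbolic $3$-manifolds have a positive lower bound. So the additive constant can be absorbed into the multiplicative one.

For the last statement, note that $\T_P$ lies in the closure of $\T_\alpha$ whenever $P\supseteq\alpha$. Conversely, let $X\in\T_\alpha$. Bers' theorem, applied to the components of $X$, gives a pants decomposition $P\supseteq\alpha$ whose length on $X$ is bounded in terms of $S$. By \eqref{wolpert} and continuity, $d_{WP}(X,\T_P)$ is bounded in terms of $S$. The same holds for $\beta$. With Theorem \ref{brock}, we conclude that
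\[
\vol(N_{\hat\Gamma})\asymp d_{WP}(\T_\alpha,\T_\beta)\asymp\inf_{P_\alpha,P_\beta}d_{WP}(\T_{P_\alpha},\T_{P_\beta})\asymp\inf_{P_\alpha,P_\beta}d_{\mathcal P(S)}(P_\alpha,P_\beta).\qedhere
\]
\end{proof}

\end{document}
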